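\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\tor}{\mathbb T^d}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HH}{\mathsf H}
\newcommand{\bb}{\mathbf b}

\title{A Wasserstein diffusion without idiosyncratic noise\\ is determined by its final value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\fbox{\begin{minipage}{14cm}
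\textbf{Abstract.}
Let a density on the torus of dimension $d\geq2$ be transported by a Brownian velocity field of finite Sobolev regularity. We prove that its value at one single time determines the elapsed time and the whole past of the flow, up to translations. The same holds on the circle for a class of noises. It follows that Bismut-Elworthy inequalities fail in the absence of idiosyncratic noise, that the heat kernel measures on $\mathrm{Diff}(\tor)$ are singular under every smooth diffeomorphism other than a translation, and that Veretennikov's theorem fails for these diffusions.
\end{minipage}}
\end{center}

\section{Introduction}

Diffusions on spaces of probability measures, such as those of~\cite{vRS09,KvR19}, are meant to regularize mean-field equations as Brownian motion regularizes ordinary differential equations. This requires a semi-group with smoothing properties. In finite dimension, the Bismut-Elworthy-Li formula~\cite{Bis84,EL94} shows that an elliptic diffusion forgets its starting point: two nearby initial conditions give laws that are close in total variation.

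On the Wasserstein space of the circle, Marx~\cite{Mar22} obtained an estimate of that kind for particles driven by an infinite-dimensional common noise, after averaging over an idiosyncratic Brownian motion. He gave reasons to believe that the averaging is needed, but did not determine what happens without it. The strong Feller process of Delarue and Hammersley~\cite{DH22}, applied to mean field games in~\cite{DO24}, is also one-dimensional and also contains a dissipative term.

Without averaging, the process is the image of a Brownian motion on a group of diffeomorphisms~\cite{Bax84,Kun90}. Its smoothing properties are therefore tied to an older question: is the law at time $t$ of such a Brownian motion, called the heat kernel measure, quasi-invariant under the group? The answer is positive for loop groups~\cite{Dri97} and for infinite-dimensional Heisenberg groups~\cite{DG08}. The $H^{3/2}$ metric on the diffeomorphisms of the circle is studied in~\cite{AM06}, and~\cite{FS25} proves a related result for welding measures. We know of no result for diffeomorphisms in dimension $d\geq2$.

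We show in this paper that, in dimension $d\geq2$, the non-averaged process forgets nothing except translations.

\subsection{Reconstruction of the past from one density}

On $\tor=(\R/2\pi\Z)^d$, consider the flow and the measure-valued process
\begin{align}
\label{sde}
\Phi_t(x)=x+\sum_{k\in\Z^d}f_k\int_0^t\Re\big(e^{-ik\cdot\Phi_s(x)}\dd W_s^k\big),
\qquad \nu_t=\nu_0\circ\Phi_t^{-1},
\end{align}
where the $W^k$ are independent $\C^d$-valued Brownian motions and the $f_k$ are matrices of size $|k|^{-\alpha}$, with $\alpha>1+\frac d2$. If $f_k=(1+|k|^2)^{-\alpha/2}\mathrm{Id}$, then $\Phi$ is the Brownian motion of the Sobolev metric $H^\alpha$. If $f_k$ is a multiple of the projection on $k$, the velocity field is a gradient, hence tangent to the Wasserstein space. For $d=1$, $(\nu_t)_t$ is the process of~\cite{Mar22} before averaging.

Our main result, Theorem~\ref{main}, provides a deterministic Borel map $\mathcal R$ which depends only on $(f_k)_k$. When $d\geq2$ and $f_0=0$, it satisfies
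\begin{align}
\label{intro_main}
\mathcal R(\nu_t)=\big(t,\ \nu_0,\ \text{the velocity field on }[0,t]\times\tor\big)\quad\text{almost surely,}
\end{align}
for every $t>0$ and every $\nu_0$ with a regular enough positive density. When $f_0\neq0$, the past is recovered up to translations. Thus one scalar function of $d$ variables determines a vector-valued Gaussian field of $d+1$ variables. We deduce three statements.
\begin{itemize}
\item[-] The laws of $\nu_t$ issued from two initial densities which are not translates of each other are mutually singular. No Bismut-Elworthy inequality can hold, whatever its rate (Corollary~\ref{cor_sing}).
\item[-] The heat kernel measure of the $H^\alpha$ metric on $\mathrm{Diff}(\tor)$, $d\geq2$, is quasi-invariant under the translations of the torus. It is singular under any other $H^\alpha$-diffeomorphism (Corollary~\ref{cor_heat}).
\item[-] There is a bounded drift $b(x,\mu)$, smooth in $x$ and Borel in $\mu$, for which the associated McKean-Vlasov equation has no strong solution (Corollary~\ref{cor_tsi}). This contrasts with Veretennikov's theorem in finite dimension~\cite{Ver80}, and with the weak well-posedness obtained by Girsanov's theorem as in~\cite{Mar21}.
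\end{itemize}

\subsection{Comments on the main result}

The information is stored in the small scales. Each instant of the past leaves a rough Gaussian contribution in the density, distorted by all the later motion. Local quadratic variations of the logarithm of the density measure the sum of the spectra of these contributions. This first step only gives a time integral, in which the chronology is lost. However, that integral is itself a rough function of the space variable, and we can compute its covariation with the density. Repeating this operation produces all the moments of the deformation history with respect to an intrinsic clock, and these moments determine the history.

The first step is close to the identification of a deformed Gaussian field from its quadratic variations, due to Guyon and Perrin~\cite{GP00} and to Anderes and Chatterjee~\cite{AC09}, where there is one deformation and no time variable. Lemma~\ref{lem_lin} is an elementary form of Bony's paralinearization~\cite{Bon81}. The conclusion is reminiscent of the theorem of Le Jan and Qian~\cite{LQ13}, by which the signature of a Brownian path determines the path. Here no iterated integral is given in advance, and we show that enough of them can be read from the density.

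The dimension enters through the shape of the local spectrum. For $d\geq2$, a linear deformation changes that shape, and we follow its evolution. For $d=1$, a deformation only multiplies a power law by a constant. Our theorem therefore requires on the circle a periodic modulation of the power law, such as
\begin{align}
\label{example}
f_k^2=(1+k^2)^{-\alpha}\big(2+\cos\log(1+|k|)\big).
\end{align}
Such sequences satisfy the two-sided bounds assumed in~\cite{Mar22}. Hence the main theorem of that paper becomes false when the averaging is removed. We make no claim about the unmodulated power law on the circle. Infinitely smooth noises, non-Lipschitz noises and purely incompressible noises are not covered either.

\subsection*{Organization of the paper}

Section~\ref{sec_stat} contains the assumptions and the results, and Section~\ref{sec_prep} introduces the operators which extract the small scales. The proof then has a probabilistic part, a law of large numbers established in Section~\ref{sec_lln}, and a deterministic part, the reconstruction of Section~\ref{sec_det}. They are put together in Section~\ref{sec_end}. Standard facts are gathered in the appendix.

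\section{Statement of the main result}
\label{sec_stat}

\subsection{A flow on the torus}

\begin{defin}
\label{def_f}
Let $f=(f_k)_{k\in\Z^d}$ be a family of symmetric $d\times d$ matrices, and let $\varpi:\R\to(0,\infty)$ be continuous and $L$-periodic for some $L>0$. We say that $f$ has \emph{order} $\alpha$ and \emph{profile} $\varpi$ if $|f_k|\leq C(1+|k|)^{-\alpha}$ and
\begin{align*}
\big(|k|^{2\alpha}f_k^2-\varpi(\log|k|)\,\mathrm{Id}\big)\frac k{|k|}\longrightarrow0\qquad\text{as }|k|\to\infty.
\end{align*}
\end{defin}

The limit constrains only the gradient part of the noise. The Sobolev and gradient examples of the introduction have a constant profile. We always assume that
\[
\theta:=\alpha-1-\tfrac d2>0,
\]
and we denote the velocity field by $W_s(y)=\sum_kf_k\Re(e^{-ik\cdot y}W^k_s)$. Diffeomorphisms isotopic to the identity are identified with lifts $\Theta:\R^d\to\R^d$ such that $\Theta-\id$ is periodic.

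\begin{prop}
\label{prop_flow}
Equation~\eqref{sde} generates a flow $(\Phi_{s,t})_{s\leq t}$ of diffeomorphisms, with $\Phi_t=\Phi_{0,t}$. For all $r<\theta$ and $t,p>0$, the path $s\mapsto\Phi_s$ is continuous in $\mathcal C^{1+r}$ and
\begin{align}
\label{moments}
\E\Big[\sup_{s\leq t}\big(\|\Phi_s-\id\|_{\mathcal C^{1+r}}+\|(\nabla\Phi_s)^{-1}\|_{L_\infty}\big)^p\Big]<\infty.
\end{align}
For fixed $t$, the \emph{backward flow} $\Theta_s:=\Phi_{t-s,t}^{-1}$, $s\in[0,t]$, solves the same equation, driven by the field $W_{t-s}-W_t$.
\end{prop}

\begin{proof}
See Paragraph~\ref{app_flow}.
\end{proof}

Since $\nu_{t-s}=\nu_t\circ\Theta_s^{-1}$, the backward flow and $\nu_t$ determine the past of the process. If $\nu_0$ has a density $\rho_0$, then $\nu_t$ has a density $\rho_t$ given by
\begin{align}
\label{density}
\log\rho_t=\log\det\nabla\Theta_t+(\log\rho_0)\circ\Theta_t.
\end{align}
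We ask that the second term be more regular than the first one.

\begin{defin}
We denote by $\mathcal P_\theta$ the set of probability measures on $\tor$ with a density $\rho$ such that $\log\rho$ belongs to the Sobolev space $H^\sigma(\tor)$ for some $\sigma>\theta$.
\end{defin}

\subsection{Statement of the main theorem}

\begin{theo}
\label{main}
Let $f$ have order $\alpha>1+\frac d2$ and profile $\varpi$. Assume that $d\geq2$, or that $d=1$ and $\varpi$ is not constant. Then there is a Borel map $\mathcal R$ on $\mathcal P(\tor)$, depending only on $f$, such that for every $t>0$ and every $\nu_0\in\mathcal P_\theta$, almost surely
\begin{align*}
\mathcal R(\nu_t)=\Big(t,\ \big(\Theta_s-\Theta_s(0)\big)_{s\in[0,t]}\Big).
\end{align*}
In particular $\nu_t$ determines $t$, and each $\nu_s$, $s\leq t$, up to a translation. If $f_0=0$, one can instead choose $\mathcal R$ so that almost surely $\mathcal R(\nu_t)=\big(t,\nu_0,(W_s)_{s\leq t}\big)$.
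\end{theo}

The assumptions of Theorem~\ref{main} are in force in the rest of the paper.

\subsection{Consequences}

Let $P_t\phi(\nu_0)=\E[\phi(\nu_t)]$. A \emph{cylinder function} is a smooth function of finitely many Fourier coefficients of the measure.

\begin{coro}
\label{cor_sing}
Let $\nu_0,\nu_0'\in\mathcal P_\theta$ and $t,t'>0$. If $t\neq t'$, or if $\nu_0'$ is not a translate of $\nu_0$, the laws of $\nu_t$ and $\nu'_{t'}$ are mutually singular. In that case
\begin{align*}
\sup\big\{|P_t\phi(\nu_0)-P_{t'}\phi(\nu_0')|:\ \phi\text{ cylinder function},\ \|\phi\|_{L_\infty}\leq1\big\}=2 .
\end{align*}
If $f_0$ is invertible, $t=t'$ and $\nu_0'$ is a translate of $\nu_0$, the two laws are equivalent.
\end{coro}

\begin{rem}
The estimate of~\cite{Mar22} bounds the derivative of the averaged semi-group in terms of $\|\phi\|_{L_\infty}$, locally uniformly among smooth positive densities. Integrated along a segment, it gives continuity in total variation. Without averaging, the idiosyncratic Brownian motion only changes the value of $f_0$. By Corollary~\ref{cor_sing}, the estimate then fails for~\eqref{example}, at every time.
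\end{rem}

\begin{coro}
\label{cor_heat}
Let $g$ be a diffeomorphism of $\tor$ of Sobolev class $H^\alpha$, and let $t,t'>0$. If $t\neq t'$, or if $g$ is not a translation, the laws of $g\circ\Phi_t$ and of $\Phi_t\circ g$ are both singular with respect to the law of $\Phi_{t'}$. If $f_0$ is invertible and $g$ is a translation, both are equivalent to the law of $\Phi_t$.
\end{coro}

\begin{coro}
\label{cor_tsi}
Assume that $f_0=0$. There are a trigonometric polynomial $u:\tor\to\R^d$ and a Borel function $\mathfrak t:\mathcal P(\tor)\to[0,1]$ with the following property. For every $\nu_0\in\mathcal P_\theta$, the equation
\begin{align}
\label{mkv}
\mathrm dY_s(x)=\mathfrak t(\nu_s)\,u(Y_s(x))\dd s+\mathrm dW_s(Y_s(x)),\qquad Y_0=\id,\qquad\nu_s=\nu_0\circ Y_s^{-1},
\end{align}
has on $[0,1]$ a weak solution, unique in law, and no solution adapted to the filtration of the noise.
\end{coro}

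\section{Preparation for the proof}
\label{sec_prep}

We fix a non-integer $r\in(0,\theta)$ so close to $\theta$ that
\begin{align}
\label{eta}
r+\min(r,1)=\theta+2\eta\qquad\text{with }\eta>0 .
\end{align}
Note that $\eta<\frac12$, that $\theta+2\eta\leq1+r$ and that $\theta+2\eta<2\theta$. We also fix an integer $N\geq\theta+2$ and a non-zero real function $\varphi_0\in\mathcal C_c^\infty(\R^d)$ whose moments of order less than $N$ vanish. Let $\mathscr D$ be the countable family of the functions $\varphi_0+\varphi_0(\cdot-y)$, $y\in\Q^d$.

From now on $\eps$ runs over the sequence $(e^{-jL})_{j\geq1}$. For $\varphi\in\mathscr D$, we set
\begin{align*}
\Delta_\eps F(x)=\eps^{-\theta}\int_{\R^d}F(x+\eps y)\,\varphi(y)\dd y,\qquad \widehat\varphi(k)=\int_{\R^d} e^{-ik\cdot y}\varphi(y)\dd y.
\end{align*}
Since $|\widehat\varphi(k)|\leq C\min(1,|k|^N)$, Plancherel's formula and Taylor's formula give, for $0\leq\sigma\leq N$,
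\begin{align}
\label{negl}
\|\Delta_\eps F\|_{L_2}\leq C\eps^{\sigma-\theta}\|F\|_{H^\sigma},\qquad
\|\Delta_\eps F\|_{L_\infty}\leq C\eps^{\sigma-\theta}\|F\|_{\mathcal C^\sigma}.
\end{align}
Thus $\Delta_\eps$ asymptotically ignores functions with more than $\theta$ derivatives. The next lemma says that it acts on the others like a derivation.

\begin{lemme}
\label{lem_lin}
Let $E,E'$ be Banach spaces and $u\in\mathcal C^r(\tor,E)$. Let $\mathcal F$ be a smooth $E'$-valued map, defined on an open set containing the range of $u$. Then
\begin{align*}
\sup_{x}\big|\Delta_\eps(\mathcal F\circ u)(x)-D\mathcal F(u(x))\,\Delta_\eps u(x)\big|\leq C\eps^{2\eta}.
\end{align*}
If $\mathcal F$ is a continuous quadratic map, then $C$ is at most a constant times $\|u\|_{\mathcal C^r}^2$.
\end{lemme}

\begin{proof}
The derivatives of $\mathcal F$ up to order $N$ are bounded near the range of $u$, which is compact. Write $u(x+z)=P(z)+R(z)$, where $P$ is the Taylor polynomial of degree $\lfloor r\rfloor$ at $x$. Then $|R(z)|\leq C|z|^r$ and $|P(z)-u(x)|\leq C|z|^{\min(r,1)}$. By~\eqref{eta}, for small $z$,
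\[
\mathcal F(u(x+z))=\mathcal F(P(z))+D\mathcal F(u(x))R(z)+\mathcal O(|z|^{\theta+2\eta}).
\]
Take $z=\eps y$ and integrate against $\eps^{-\theta}\varphi(y)$. The first term gives $\mathcal O(\eps^{N-\theta})$, because $\mathcal F\circ P$ is smooth. The second one gives $D\mathcal F(u(x))\Delta_\eps u(x)$, because $\varphi$ is orthogonal to $P$. In the quadratic case, every bound is quadratic in $\|u\|_{\mathcal C^r}$.
\end{proof}

\begin{lemme}
\label{lem_sep}
Let $V$ be an even continuous function on $\R^d\setminus\{0\}$ with $|V(k)|\leq C|k|^{2-2\alpha}$. If $\int|\widehat\varphi|^2V\dd k=0$ for every $\varphi\in\mathscr D$, then $V=0$.
\end{lemme}

\begin{proof}
The function $|\widehat\varphi_0|^2V$ is even, and it is integrable since $N>\theta$. As $|\widehat\varphi(k)|^2=2|\widehat\varphi_0(k)|^2(1+\cos k\cdot y)$, its Fourier transform vanishes on $\Q^d$, hence everywhere. Finally $\widehat\varphi_0$ is analytic and not identically zero.
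\end{proof}

We end with some notation. Let $(\Theta_s)_{s\in[0,t]}$ be a path of diffeomorphisms. For $x\in\tor$, which is omitted from the notation, and $k\in\R^d\setminus\{0\}$, we set
\begin{gather*}
U_s=\nabla\Theta_s=(\partial_j\Theta^i_s)_{i,j},\qquad S_s=U_s^{-1}(U_s^{-1})^\top,\qquad\omega_s=\det U_s^{-1},\qquad n_s(k)=k\cdot S_sk,\\
B_s(k)=\int_0^s\varpi\big(\tfrac12\log n_v(k)\big)\,\omega_v\,n_v(k)^{-\alpha}\,S_vk\dd v,\qquad X^\eps_s=U_s^{-1}\Delta_\eps U_s.
\end{gather*}
We write $\langle A,A'\rangle=\tr(A^\top A')$ for matrices. Finally, let
\[
\Xi=1+\sup_{s\leq t}\big(\|\Theta_s-\id\|_{\mathcal C^{1+r}}+\|U_s^{-1}\|_{L_\infty}\big).
\]
We denote by $C_\Xi$ any quantity bounded by $C\,\Xi^p$, where $C$ and $p$ are deterministic and independent of $\eps$, $s$ and $x$.

\section{Analysis of the small scales}
\label{sec_lln}

In this section, $(\Theta_s)_{s\in[0,t]}$ is a solution to the flow equation in~\eqref{sde}. By~\eqref{moments}, $\Xi$ has finite moments of all orders. Our aim is the following law of large numbers.

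\begin{prop}
\label{prop_lln}
Let $\varphi\in\mathscr D$, and let $\varsigma$ be either the Lebesgue measure on $[0,t]$ or the Dirac mass at $t$. Almost surely,
\begin{align}
\label{bound}
\sup_\eps\iint|X^\eps_s|^2\,\varsigma(\mathrm ds)\dd x<\infty,
\end{align}
and for every continuous matrix-valued function $\lambda$ on $[0,t]\times\tor$,
\begin{align}
\label{lln}
\lim_{\eps\to0}\iint\langle\lambda_s,X^\eps_s\rangle\,\tr X^\eps_t\;\varsigma(\mathrm ds)\dd x
=\iint\Big\langle\lambda_s,\int_{\R^d}|\widehat\varphi(k)|^2B_s(k)k^\top\dd k\Big\rangle\,\varsigma(\mathrm ds)\dd x.
\end{align}
\end{prop}

We regard $\mathbf W=(W^k)_k$ as a cylindrical Brownian motion on the real Hilbert space $\HH=\ell^2(\Z^d,\C^d)$, with orthonormal basis $(e_j)_j$. For $h\in\HH$, let
\[
\iota h(y)=\sum_kf_k\Re(e^{-ik\cdot y}h_k),\qquad\Sigma(y)h=\nabla(\iota h)(y).
\]
Then $\|\iota h\|_{H^\alpha}\leq C\|h\|_\HH$. Since $\sum_k|k|^{2+2r}|f_k|^2<\infty$, the map $\Sigma$ is of class $\mathcal C^r$ with values in the Hilbert-Schmidt operators. The Jacobian matrix solves
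\begin{align}
\label{eqU}
\mathrm dU_s=\big(\Sigma(\Theta_s)\dd\mathbf W_s\big)\,U_s.
\end{align}
The small scales of the noise, seen along the flow, are described by the operators
\[
\Gamma_s(x)=\Delta_\eps(\Sigma\circ\Theta_s)(x).
\]

\subsection{The noise at scale $\eps$}

\begin{lemme}
\label{lem_gamma}
For all $s$ and $x$, and all $h\in\HH$,
\begin{align}
\label{hs_op}
\|\Gamma_s(x)\|_{\mathrm{HS}}\leq C_\Xi,\qquad\|\Gamma_s(\cdot)h\|_{L_2(\tor)}\leq C_\Xi\,\eps^\eta\|h\|_\HH .
\end{align}
Moreover,
\begin{align}
\label{bracket}
\lim_{\eps\to0}\sum_j(\Gamma_se_j)\tr(\Gamma_se_j)=\int_{\R^d}|\widehat\varphi(U_s^\top\xi)|^2\,\varpi(\log|\xi|)\,|\xi|^{-2\alpha}\,\xi\xi^\top\dd\xi.
\end{align}
\end{lemme}

\begin{proof}
The gradient of $\iota h$ belongs to $H^{\alpha-1}$, and $\theta+\eta$ is smaller than both $\alpha-1$ and $1+r$. The second bound in~\eqref{hs_op} thus follows from~\eqref{negl} and Lemma~\ref{lem_comp}, with $\sigma=\theta+\eta$.

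Let $I_k=\int e^{-ik\cdot\Theta_s(x+\eps y)}\varphi(y)\dd y$. Then $\Gamma_sh=\eps^{-\theta}\sum_k\Re(-iI_kf_kh_k)\,k^\top$, so that
\begin{align}
\label{sums}
\|\Gamma_s\|_{\mathrm{HS}}^2=\eps^{-2\theta}\sum_k|I_k|^2|k|^2\tr(f_k^2),\qquad
\sum_j(\Gamma_se_j)\tr(\Gamma_se_j)=\eps^{-2\theta}\sum_k|I_k|^2f_k^2k\,k^\top.
\end{align}
In both sums, the term of index $k\neq0$ is at most $C\eps^{-2\theta}|I_k|^2|k|^{-2\theta-d}$. We fix $\delta\in(0,1]$ and distinguish three ranges of frequencies.

\textbf{High frequencies.} Since $|I_k|\leq C$, the range $|k|>1/(\delta\eps)$ contributes at most $C\delta^{2\theta}$.

\textbf{Low frequencies.} Let $1\leq|k|\leq\delta/\eps$. Replacing $\Theta_s$ by its Taylor polynomial $P$ of degree $1+\lfloor r\rfloor$ at $x$ changes $I_k$ by at most $C_\Xi|k|\eps^{1+r}$. With $\mu=\min(r,1)$, this is at most $C_\Xi|k|^\mu\eps^{\theta+2\eta}$, because $\eps|k|\leq1$. The derivatives of order $N$ of $e^{-ik\cdot P}$ are locally bounded by $C_\Xi|k|^N$. Therefore
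\[
|I_k|\leq C_\Xi\big((\eps|k|)^N+|k|^\mu\eps^{\theta+2\eta}\big).
\]
As $\mu<\theta<N$, this range contributes at most $C_\Xi(\delta^{2N-2\theta}+\eps^{4\eta})$. Taking $\delta=1$ in the two estimates proves the first bound in~\eqref{hs_op}.

\textbf{Intermediate frequencies.} Uniformly for $\delta<\eps|k|\leq1/\delta$, we have $|I_k|=|\widehat\varphi(\eps U_s^\top k)|+o(1)$. Put $\xi=\eps k$, and note that $\varpi(\log|k|)=\varpi(\log|\xi|)$ because $\log\eps\in L\Z$. By Definition~\ref{def_f} and the relation $2\alpha-2-2\theta=d$, this part of the second sum in~\eqref{sums} is, up to $o(1)$, a Riemann sum for the integral in~\eqref{bracket} over $\{\delta<|\xi|\leq1/\delta\}$. We conclude by letting $\eps\to0$ and then $\delta\to0$.
\end{proof}

\subsection{A martingale approximation}

For each $x$, we define a matrix-valued martingale by
\[
m_s=\int_0^sU_v^{-1}\big(\Gamma_v\dd\mathbf W_v\big)U_v.
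\]

\begin{lemme}
\label{lem_mart}
For every $p\geq2$, uniformly in $s$, $x$ and $\eps$,
\[
\E|m_s|^p\leq C,\qquad\E|X^\eps_s-m_s|^p\leq C\eps^{2\eta p}.
\]
\end{lemme}

\begin{proof}
The first bound follows from~\eqref{hs_op} and the Burkholder-Davis-Gundy inequality.

Apply $\Delta_\eps$ to~\eqref{eqU}, using the stochastic Fubini theorem, and apply Lemma~\ref{lem_lin} to the product of $\Sigma\circ\Theta_s$ and $U_s$. The process $D_s=\Delta_\eps U_s$ satisfies $D_0=0$ and
\[
\mathrm dD_s=\big(\Sigma(\Theta_s)\dd\mathbf W_s\big)D_s+\big(\Gamma_s\dd\mathbf W_s\big)U_s+R_s\dd\mathbf W_s,
\]
where $R$ is adapted and $\|R_s\|_{\mathrm{HS}}\leq C_\Xi\eps^{2\eta}$. Itô's formula for $X_s^\eps=U_s^{-1}D_s$ gives
\[
\mathrm dX^\eps_s=\mathrm dm_s+U_s^{-1}R_s\dd\mathbf W_s-U_s^{-1}\sum_j\big(\Sigma(\Theta_s)e_j\big)\big((\Gamma_se_j)U_s+R_se_j\big)\dd s.
\]
The terms containing $R$ have the required size. For the remaining one, write
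\[
\sum_j\big(\Sigma(y')e_j\big)\big(\Sigma(y)e_j\big)=K(y-y').
\]
The Fourier coefficients of $K$ are $\mathcal O(|k|^{-2\theta-d})$, so that $K\in\mathcal C^{\theta+2\eta}$. Since $\theta+2\eta\leq1+r$, the function $K(\Theta_s(\cdot)-\Theta_s(x))$ has a $\mathcal C^{\theta+2\eta}$-norm at most $C_\Xi$. Its image by $\Delta_\eps$, evaluated at $x$, is $\sum_j(\Sigma(\Theta_s)e_j)(\Gamma_se_j)$. By~\eqref{negl}, this sum is at most $C_\Xi\eps^{2\eta}$.
\end{proof}

\subsection{Conclusion of the analysis}

\begin{proof}[Proof (Proposition~\ref{prop_lln})]
Let $m^1$ and $m^2$ be two entries of $m$. Write $\mathrm dm^i_v(x)=\langle\zeta_v^i(x),\mathrm d\mathbf W_v\rangle_\HH$. For $s\leq t$,
\[
m^1_sm^2_t-[m^1,m^2]_s=\int_0^sm^2_v\dd m^1_v+\int_0^tm^1_{v\wedge s}\dd m^2_v.
\]
We integrate this identity against a bounded deterministic function $\chi(x)$. The right-hand side becomes a sum of two stochastic integrals, with integrands of the form $\int\chi\,m^i\,\zeta_v^{i'}\dd x$. By duality and the second bound in~\eqref{hs_op}, the $\HH$-norm of such an integrand is at most $C_\Xi\eps^\eta\|\chi\|_{L_\infty}\|m^i\|_{L_2(\tor)}$. Together with Lemma~\ref{lem_mart}, this yields
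\begin{align*}
\E\Big|\int\chi\,\big(X^{\eps,1}_sX^{\eps,2}_t-[m^1,m^2]_s\big)\dd x\Big|\leq C\eps^\eta\|\chi\|_{L_\infty},
\end{align*}
where $X^{\eps,1}$ and $X^{\eps,2}$ are the corresponding entries of $X^\eps$. The constant does not depend on $s$, and the same bound holds with $X^{\eps,2}_s$ in place of $X^{\eps,2}_t$.

We may let $\chi$ depend on $s$ and integrate with respect to $\varsigma$. Since $\sum_\eps\eps^\eta<\infty$, the resulting errors tend to zero almost surely. The brackets are bounded by $C_\Xi$, which proves~\eqref{bound}.

By~\eqref{bracket} and dominated convergence,
\[
[m,\tr m]_s\longrightarrow\int_0^s\!\!\int_{\R^d}|\widehat\varphi(U_v^\top\xi)|^2\,\varpi(\log|\xi|)\,|\xi|^{-2\alpha}\,U_v^{-1}\xi\,\xi^\top U_v\dd\xi\dd v.
\]
With $k=U_v^\top\xi$, we have $\mathrm d\xi=\omega_v\dd k$, $|\xi|^2=n_v(k)$ and $U_v^{-1}\xi=S_vk$. The limit is therefore $\int|\widehat\varphi(k)|^2B_s(k)k^\top\dd k$. This proves~\eqref{lln} almost surely for a countable dense family of deterministic functions $\lambda$. The bound~\eqref{bound}, used for $\varsigma$ and for the Dirac mass, extends it to all continuous $\lambda$ on the same event.
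\end{proof}

\section{Analysis of typical paths}
\label{sec_det}

We now list the almost sure properties that we need. Apart from Lemma~\ref{lem_typ}, this section is deterministic.

For a real continuous path, consider the successive times at which it has moved by $2^{-j}$. Its \emph{pathwise bracket} is the locally uniform limit, if it exists, of the sums of squared increments along these times as $j\to\infty$. Cross brackets are defined by polarization. This construction commutes with increasing changes of time. Let $\bar S_s=(\det S_s)^{-1/d}S_s$, and let $c_0>0$ be the constant defined by~\eqref{c0}.

\begin{defin}
\label{def_typ}
Let $t>0$, and let $w$ be a continuous vector field on $[0,t]\times\tor$, with zero spatial mean if $f_0=0$. Let $(\Theta_s)_{s\leq t}$ be a path of diffeomorphisms with $\Theta_0=\id$, continuous in $\mathcal C^1$ and bounded in $\mathcal C^{1+r}$. The triple $(t,w,\Theta)$ is \emph{typical} if the following conditions hold.
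\begin{itemize}
\item[(T1)] Properties~\eqref{bound} and~\eqref{lln} hold for every $\varphi\in\mathscr D$ and both choices of $\varsigma$.
\item[(T2)] If $d\geq2$, then for every rational $x$ the entries of $\bar S$ have pathwise brackets, and these satisfy $\int_0^s\tr(\bar S^{-1}\mathrm d\bar S\,\bar S^{-1}\mathrm d\bar S)=c_0s$ for all $s\leq t$.
\item[(T3)] For every trigonometric vector field $v$ and every dyadic $s/t\in[0,1]$, with $s_i=it2^{-j}$,
\[
\lim_{j\to\infty}\sum_{s_{i+1}\leq s}\int v(\Theta_{s_i})\cdot(\Theta_{s_{i+1}}-\Theta_{s_i})\det U_{s_i}\dd x=\int v\cdot w_s\dd y.
\]
\end{itemize}
\end{defin}

\begin{lemme}
\label{lem_typ}
If $\Theta$ solves the flow equation in~\eqref{sde} with driving field $W$, then for each $t>0$ the triple $(t,W,\Theta)$ is almost surely typical.
\end{lemme}

\begin{proof}
Condition (T1) is Proposition~\ref{prop_lln}. The other two are checked in Paragraph~\ref{app_typ}.
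\end{proof}

The goal of this section is to prove that a typical path is determined by the rough part of its final Jacobian determinant.

\begin{prop}
\label{prop_uniq}
Let $(t,w,\Theta)$ and $(t',w',\Theta')$ be typical. Assume that
\begin{align}
\label{same}
\log\det U_t-\log\det U'_{t'}\in H^\sigma(\tor)\qquad\text{for some }\sigma>\theta.
\end{align}
Then $t=t'$ and, for every $s\leq t$, the function $\Theta'_s-\Theta_s$ is constant. If $f_0=0$, then $\Theta=\Theta'$ and $w=w'$.
\end{prop}

We fix two such triples until the end of the section. Objects attached to the second one carry a prime.

\subsection{Covariations as directional derivatives}

We consider functionals $\mathcal F$ of a continuous path $U=(U_s)_{s\leq t}$ of matrices with positive determinant, defined for every horizon $t$. We call $\mathcal F$ \emph{admissible} if it is smooth and if its derivative has the form
\[
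D\mathcal F(U)\big[(U_sX_s)_s\big]=\int\langle\lambda_s(U),X_s\rangle\,\varsigma(\mathrm ds),
\]
with $\varsigma$ as in Proposition~\ref{prop_lln} and $\lambda$ continuous in $(s,U)$. The functional $\ell(U)=\log\det U_t$ is admissible, with $D\ell(U)[UX]=\tr X_t$. By Fubini's theorem, so is every iterated time integral of smooth functions of $U_s$. A functional is \emph{shared} if $\mathcal F(U(x))=\mathcal F(U'(x))$ for every $x$. Complex-valued and vector-valued functionals are treated componentwise.

For $\kappa\in\frac{2\pi}L\Z$, let $\widehat\varpi(\kappa)=\frac1L\int_0^L\varpi(\tau)e^{-i\kappa\tau}\dd\tau$, and define
\begin{align*}
\bb^\kappa_s(k)=\int_0^s\omega_v\,n_v(k)^{-\alpha+i\kappa/2}\,S_vk\dd v,\qquad
\mathcal V^\kappa_k\mathcal F(U)=D\mathcal F(U)\big[(U_s\,\bb^\kappa_s(k)k^\top)_s\big].
\end{align*}
The following lemma is the key step. It produces new shared functionals from old ones.

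\begin{lemme}
\label{lem_closure}
Let $\mathcal F$ be either $\ell$ or a shared admissible functional. Then $\mathcal V^\kappa_k\mathcal F$ is shared, for every $k\neq0$ and every $\kappa$ such that $\widehat\varpi(\kappa)\neq0$. This applies in particular to $\kappa=0$.
\end{lemme}

\begin{proof}
Let $F(x)=\mathcal F(U(x))$ and $J(x)=\ell(U(x))$. The map $x\mapsto U_\cdot(x)$ is of class $\mathcal C^r$ with values in the Banach space of continuous paths. By Lemma~\ref{lem_lin}, uniformly in $x$,
\[
\Delta_\eps F=\int\langle\lambda_s,X_s^\eps\rangle\,\varsigma(\mathrm ds)+\mathcal O(\eps^{2\eta}),\qquad\Delta_\eps J=\tr X_t^\eps+\mathcal O(\eps^{2\eta}).
\]
By (T1), both functions are bounded in $L_2(\tor)$, and for every continuous $\chi$,
\begin{align}
\label{covar}
\lim_{\eps\to0}\int\chi\,\Delta_\eps F\,\Delta_\eps J\dd x=\int\chi\int_{\R^d}|\widehat\varphi(k)|^2\,V(x,k)\dd k\dd x,
\end{align}
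where $V(x,k)=D\mathcal F(U(x))[UB(k)k^\top]$. The same holds for the second path.

By assumption, $F-F'$ and $J-J'$ belong to $H^\sigma$ for some $\sigma>\theta$. By~\eqref{negl}, the two limits~\eqref{covar} are equal. The function $V$ is continuous, even in $k$ and bounded by $C|k|^{2-2\alpha}$. Since $\chi$ and $\varphi\in\mathscr D$ are arbitrary, Lemma~\ref{lem_sep} gives $V=V'$.

It remains to observe that, by the definition of $B$,
\[
\frac1L\int_0^Le^{(2\alpha-2-i\kappa)\tau}\,V(x,e^\tau k)\dd\tau=\widehat\varpi(\kappa)\,\mathcal V^\kappa_k\mathcal F(U(x)).\qedhere
\]
\end{proof}

We write $\bb=\bb^0$, $\mathcal V_k=\mathcal V_k^0$ and $\gamma=2\alpha-3>0$. We introduce the \emph{clock}
\[
a_s(k)=k\cdot\bb_s(k)=\int_0^s\omega_v\,n_v(k)^{1-\alpha}\dd v.
\]
It is strictly increasing in $s$, and
\begin{align}
\label{grad}
\nabla_ka_s(k)=(2-2\alpha)\,\bb_s(k).
\end{align}
Since $\mathcal V_k^\kappa\ell=k\cdot\bb_t^\kappa(k)$, Lemma~\ref{lem_closure} shows that $a_t(k)$ is shared for every $k\neq0$. By~\eqref{grad}, so is $\bb_t(k)$.

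Let us compute the action of $\mathcal V_k$ on these quantities, all taken at the same $k$. Dots denote time derivatives. The variation of $U_s$ is $U_s\bb_sk^\top$, so that the variation of $S_s$ is $-\bb_sk^\top S_s-S_sk\,\bb_s^\top$. Hence
\[
\mathcal V_k\,\omega_s=-a_s\omega_s,\qquad\mathcal V_k\,n_s=-2a_sn_s,\qquad\mathcal V_k(S_sk)=-a_sS_sk-n_s\bb_s.
\]
Since $\dot a_s=\omega_sn_s^{1-\alpha}$ and $\dot\bb_s=\omega_sn_s^{-\alpha}S_sk$, we obtain
\begin{align}
\label{rules}
\mathcal V_k\,\dot a_s=\gamma\,a_s\dot a_s,\qquad\mathcal V_k\,a_s=\frac\gamma2\,a_s^2,\qquad\mathcal V_k\,\dot\bb_s=(\gamma+1)\,a_s\dot\bb_s-\dot a_s\bb_s.
\end{align}

\subsection{Reconstruction in dimension $d\geq2$}

\begin{lemme}
\label{lem_d2}
If $d\geq2$, then $t=t'$ and $S_s=S'_s$ on $\tor$ for every $s\leq t$.
\end{lemme}

\begin{proof}
\textbf{Moments.} Fix $k\neq0$ and consider the admissible functionals
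\[
M_j=\int_0^ta_s^j\,\dot\bb_s\dd s,\qquad j\geq0.
\]
An integration by parts gives $(j+1)\int_0^ta_s^j\dot a_s\bb_s\dd s=a_t^{j+1}M_0-M_{j+1}$. Therefore, by~\eqref{rules},
\begin{align}
\label{recursion}
\mathcal V_kM_j=\Big(\frac{j\gamma}2+\gamma+1+\frac1{j+1}\Big)M_{j+1}-\frac{a_t^{j+1}}{j+1}\,M_0.
\end{align}
The coefficient of $M_{j+1}$ is positive, and both $a_t$ and $M_0=\bb_t$ are shared. By Lemma~\ref{lem_closure} and induction, every $M_j$ is shared.

Now fix a rational point $x$. In the variable $a=a_s(k)$, the $M_j$ are the moments on $[0,a_t(k)]$ of the continuous function $\mathrm d\bb/\mathrm da$. By Weierstrass' theorem, that function is the same for both paths. In other words, if $\tau_k:[0,t]\to[0,t']$ is the increasing bijection defined by
\begin{align}
\label{tau}
a'_{\tau_k(s)}(k)=a_s(k),
\end{align}
then $\bb'_{\tau_k(s)}(k)=\bb_s(k)$ for every $s$.

\textbf{Synchronization of the clocks.} By the implicit function theorem, $\tau_k(s)$ is of class $\mathcal C^1$ in $(k,s)$ for $0<s<t$. Differentiating~\eqref{tau} in $k$ and using~\eqref{grad}, we get
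\[
\dot a'_{\tau_k(s)}(k)\,\nabla_k\tau_k(s)=(2-2\alpha)\big(\bb_s(k)-\bb'_{\tau_k(s)}(k)\big)=0.
\]
As $\R^d\setminus\{0\}$ is connected, $\tau_k=\tau$ does not depend on $k$. Differentiating~\eqref{tau} in $s$, we get
\begin{align}
\label{speed}
\dot\tau(s)\,\omega'_{\tau(s)}\,n'_{\tau(s)}(k)^{1-\alpha}=\omega_s\,n_s(k)^{1-\alpha}\qquad\text{for every }k\neq0.
\end{align}
The two quadratic forms are thus proportional: $S'_{\tau(s)}=c(s)S_s$ for some $c(s)>0$.

\textbf{Time and scale.} It follows that $\bar S'_{\tau(s)}=\bar S_s$. Pathwise brackets commute with changes of time, so (T2) gives $c_0\tau(s)=c_0s$. Hence $\tau(s)=s$ and $t=t'$. Since $\omega=(\det S)^{1/2}$, equality~\eqref{speed} becomes $c(s)^{-\theta}=1$. Thus $S'_s=S_s$ at rational points, and everywhere by continuity.
\end{proof}

\subsection{Reconstruction on the circle}

\begin{lemme}
\label{lem_d1}
If $d=1$ and $\varpi$ is not constant, then $t=t'$ and $U_s=U_s'$ for every $s\leq t$.
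\end{lemme}

\begin{proof}
Choose $\kappa\neq0$ with $\widehat\varpi(\kappa)\neq0$, and take $k=1$. Then $\dot a_s=U_s^\gamma$, and the variation of $U_s$ under $\mathcal V_1$ is $a_sU_s$. Let
\[
M_j=\int_0^ta_s^j\,U_s^{\gamma-i\kappa}\dd s.
\]
The functional $M_0=\mathcal V_1^\kappa\ell$ is shared, and~\eqref{rules} gives
\[
\mathcal V_1M_j=\big(\tfrac{j\gamma}2+\gamma-i\kappa\big)M_{j+1}.
\]
Hence every $M_j$ is shared. As before, $U_s^{-i\kappa}$, seen as a function of $a_s\in[0,a_t]$, is the same for both paths. Since $U$ is continuous and $U_0=1$, so is $U_s$. Finally $s$ is recovered from $\mathrm ds=U^{-\gamma}\dd a$.
\end{proof}

\subsection{Conclusion of the analysis}

\begin{proof}[Proof (Proposition~\ref{prop_uniq})]
By Lemmas~\ref{lem_d2} and~\ref{lem_d1}, $t=t'$ and $U_s^\top U_s=(U'_s)^\top U'_s$. Therefore $\Theta'_s\circ\Theta_s^{-1}$ is a $\mathcal C^1$-diffeomorphism of $\R^d$ with orthogonal differential, that is, an affine isometry. It commutes with the translations of $2\pi\Z^d$, so it is a translation: $\Theta'_s=\Theta_s+c_s$, with $c$ continuous and $c_0=0$.

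Assume that $f_0=0$, and apply (T3) with a constant field $v$. The sums for $\Theta'$ exceed those for $\Theta$ by $(2\pi)^d\,v\cdot c_s$. Both tend to zero, because $w$ and $w'$ have zero mean. Hence $\Theta=\Theta'$, and then $w=w'$ by (T3).
\end{proof}

\section{Proof of the main theorem}
\label{sec_end}

\begin{proof}[Proof (Theorem~\ref{main})]
By~\eqref{bound}, it suffices to test~\eqref{lln} on countably many functions $\lambda$. The typical triples are thus described by countably many Borel conditions, and they form a standard Borel space $\mathcal T$. The set $\mathcal P_\theta$ is also Borel. On $\mathcal T\times\mathcal P_\theta$, define two Borel maps:
\[
\mathsf p(t,w,\Theta,\nu_0)=\nu_0\circ\Theta_t,\qquad\mathsf q(t,w,\Theta,\nu_0)=\big(t,(\Theta_s-\Theta_s(0))_{s\leq t}\big).
\]
Here $\nu_0\circ\Theta_t$ is the image of $\nu_0$ by $\Theta_t^{-1}$. If $f_0=0$, we take instead $\mathsf q=\big(t,\nu_0,(w_{t-s}-w_t)_{s\leq t}\big)$.

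Suppose that two points have the same image by $\mathsf p$. By~\eqref{density},
\[
\log\det U_t-\log\det U'_{t'}=(\log\rho_0')\circ\Theta'_{t'}-(\log\rho_0)\circ\Theta_t.
\]
By Lemma~\ref{lem_comp}, the right-hand side belongs to $H^\sigma$ for some $\sigma>\theta$. By Proposition~\ref{prop_uniq}, the two points have the same image by $\mathsf q$.

For every Borel set $A$, the analytic sets $\mathsf p(\mathsf q^{-1}(A))$ and $\mathsf p(\mathsf q^{-1}(A^c))$ are therefore disjoint. By Lusin's theorem, they are separated by a Borel set~\cite[Theorem 14.7]{Kec95}. So $\mathsf q$ is measurable with respect to the $\sigma$-field generated by $\mathsf p$, and $\mathsf q=\mathcal R\circ\mathsf p$ for some Borel map $\mathcal R$.

Finally, fix $t$ and $\nu_0$. Let $\Theta$ be the backward flow and $w_s=W_{t-s}-W_t$. By Proposition~\ref{prop_flow} and Lemma~\ref{lem_typ}, the triple $(t,w,\Theta)$ is almost surely typical. Moreover $\mathsf p(t,w,\Theta,\nu_0)=\nu_t$ and $w_{t-s}-w_t=W_s$. This completes the proof.
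\end{proof}

\begin{proof}[Proof (Corollary~\ref{cor_sing})]
By Theorem~\ref{main}, the time $t$ and the class of $\nu_0$ modulo translations are almost surely given by a fixed Borel function of $\nu_t$. This proves the singularity. The supremum is equal to $2$ because cylinder functions are dense among continuous functions on the compact set $\mathcal P(\tor)$.

For the last statement, let $\beta=\Re W^0$. The flow $\Phi_s-f_0\beta_s$ is driven by the non-constant modes of the noise, translated by $f_0\beta_s$. The law of the noise is invariant under translations, so this flow is independent of $\beta$. Its law is also invariant under conjugation by translations. Composing $\Phi_t$ with a translation, on either side, therefore amounts in law to shifting $f_0\beta_t$, which is a non-degenerate Gaussian vector.
\end{proof}

\begin{proof}[Proof (Corollary~\ref{cor_heat})]
Let $A_t$ be the set of final values of typical paths with horizon $t$, seen as maps of the torus. It is analytic, and it carries the law of $\Phi_t$. Suppose that $g\circ\Theta_t=\Theta'_{t'}$ for two typical paths. Since $\log|\det\nabla g|$ belongs to $H^{\alpha-1}$, Lemma~\ref{lem_comp} gives~\eqref{same}. By Proposition~\ref{prop_uniq}, $t=t'$ and $g$ is a translation. In every other case, $g\circ A_t$ and $A_{t'}$ are disjoint, which proves the singularity of the law of $g\circ\Phi_t$.

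By Proposition~\ref{prop_flow}, $\Phi_t^{-1}$ has the same law as $\Phi_t$. Moreover $g^{-1}$ is of class $H^\alpha$, since $\alpha>1+\frac d2$, see~\cite{IKT13}. The statement for $\Phi_t\circ g$ follows by inversion. Translations were treated in the previous proof.
\end{proof}

\begin{proof}[Proof (Corollary~\ref{cor_tsi})]
Theorem~\ref{main} allows us to write Tsirelson's path-dependent drift~\cite{Tsi75} as a function of the current measure.

Choose $k$ with $f_kk\neq0$. Let $v(y)=k\cos(k\cdot y)$, and let $u$ be the multiple of $f_k^2k\cos(k\cdot y)$ such that $\int u\cdot v=1$. Note that $u\in\iota(\HH)$. Let $t_j=2^j$ for $j\leq0$. For a field $w$, put
\[
z_j(w)=\frac1{t_j-t_{j-1}}\int v\cdot(w_{t_j}-w_{t_{j-1}})\dd y.
\]
If $\mathcal R(\mu)=(s,\nu,w)$ with $s\in(t_j,t_{j+1}]$ and $j\leq-1$, let $\mathfrak t(\mu)$ be the fractional part of $z_j(w)$. Otherwise let $\mathfrak t(\mu)=0$.

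Weak existence and uniqueness in law follow from Girsanov's theorem. Consider any solution. Under an equivalent probability measure, the field $\widetilde W_s=W_s+u\int_0^s\mathfrak t(\nu_{s'})\dd s'$ has the law of $W$, and $Y$ is the flow that it generates. By Theorem~\ref{main} and Fubini's theorem, almost surely, $\mathcal R(\nu_s)=(s,\nu_0,\widetilde W|_{[0,s]})$ for almost every $s$. Therefore
\[
z_{j+1}(\widetilde W)=z_j(\widetilde W)+z_{j+1}(W)\pmod 1.
\]
The variable $z_{j+1}(W)$ is Gaussian and independent of the past at time $t_j$, and its variance tends to infinity as $j\to-\infty$. Consequently $\E[e^{2\pi iz_j(\widetilde W)}]\to0$. Let $\mathcal G_j$ be generated by the increments of $\mathbf W$ after time $t_j$. Iterating the last relation, we obtain
\[
\big|\E\big[e^{2\pi iz_0(\widetilde W)}\,\big|\,\mathcal G_j\big]\big|=\big|\E\big[e^{2\pi iz_j(\widetilde W)}\big]\big|\longrightarrow0.
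\]
By martingale convergence, $\E[e^{2\pi iz_0(\widetilde W)}\,|\,\mathbf W]=0$. Hence $\widetilde W$ is not a function of the noise, and neither is $Y$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Properties of the flow}
\label{app_flow}

\begin{proof}[Proof (Proposition~\ref{prop_flow})]
For every $r<\theta$, the coefficient $y\mapsto(h\mapsto\iota h(y))$ is of class $\mathcal C^{1+r}$ with values in the Hilbert-Schmidt operators. The existence and the regularity of the flow are then given by~\cite[Section 4.6]{Kun90}. The bound~\eqref{moments} follows by Kolmogorov's criterion from the $L_p$-estimates on spatial increments proved there. The inverse of the Jacobian matrix is treated in the same way, since it also solves a linear equation.

For the backward flow, first keep only finitely many modes. The vector fields come in pairs $\sigma_1=e\cos(k\cdot y)$ and $\sigma_2=e\sin(k\cdot y)$, with $e\in\R^d$, for which $(\sigma_1\cdot\nabla)\sigma_1+(\sigma_2\cdot\nabla)\sigma_2=0$. The Itô and Stratonovich equations thus coincide. The inverse of a Stratonovich flow with smooth coefficients solves the same equation driven by the reversed noise~\cite[Section 4.4]{Kun90}. When the number of modes tends to infinity, both flows converge in probability, uniformly on the torus. The limits are inverse to each other.
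\end{proof}

\subsection{Composition in Sobolev spaces}

\begin{lemme}
\label{lem_comp}
For $0\leq\sigma<1+r$, we have $\|F\circ\Theta_s\|_{H^\sigma}\leq C_\Xi\|F\|_{H^\sigma}$.
\end{lemme}

\begin{proof}
A change of variables gives the cases $\sigma=0$ and $\sigma=1$, and interpolation gives $0<\sigma<1$. For $\sigma>1$, we argue by induction from $\nabla(F\circ\Theta_s)=U_s^\top(\nabla F\circ\Theta_s)$. Multiplication by a $\mathcal C^r$-function is indeed bounded on $H^{\sigma-1}$, because $\sigma-1<r$.
\end{proof}

\subsection{Pathwise brackets and Riemann sums}
\label{app_typ}

\begin{proof}[Proof (Lemma~\ref{lem_typ}, conditions (T2) and (T3))]
The pathwise bracket of a continuous semimartingale exists almost surely and coincides with its quadratic variation~\cite{Kar95}. For a matrix $A$, let $A^\circ$ be the traceless part of $A+A^\top$. By~\eqref{eqU}, the martingale part of $\bar S^{-1}\mathrm d\bar S$ is $-U^\top(\Sigma(\Theta)\dd\mathbf W)^\circ(U^{-1})^\top$. Hence (T2) holds with
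\begin{align}
\label{c0}
c_0=\sum_j\big|(\Sigma(y)e_j)^\circ\big|^2,
\end{align}
which does not depend on $y$. The matrices $\Sigma(y)e_j$ have rank at most one if $(e_j)_j$ is the canonical basis, and they are not all zero. When $d\geq2$, the symmetric part of a matrix of rank one is never a multiple of the identity. Therefore $c_0>0$.

For (T3), a change of variables shows that the term of index $i$ is equal to
\[
\int v(y)\cdot\big(\Theta_{s_{i+1}}\circ\Theta_{s_i}^{-1}(y)-y\big)\dd y.
\]
Its difference with $\int v\cdot(W_{s_{i+1}}-W_{s_i})\dd y$ is centered, and its $L_2$-norm is $\mathcal O(2^{-j})$ because the coefficient of the equation is Lipschitz. These differences are independent, so their sum has $L_2$-norm $\mathcal O(2^{-j/2})$. The Borel-Cantelli lemma gives (T3) for a basis of trigonometric fields, and then for all of them by linearity.
\end{proof}

\end{document}
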